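\documentclass{amsart}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\gFS}{g_{\mathrm{FS}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A short proof of the characterization of Eguchi--Hanson space]{A short proof of the analytical characterization of Eguchi--Hanson and Calabi spaces}
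\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Law showed that a Ricci-flat ALE 4-orbifold with group $\Z_2$ at infinity is Eguchi--Hanson space or a flat cone when the $L^2$ kernel of its Lichnerowicz Laplacian is at most 3-dimensional. We give a short proof. The dilation of the asymptotic cone uses up one dimension of the kernel. This forces $U(2)$ symmetry, and the Einstein equation can then be integrated by hand. The same argument proves Law's theorem on Calabi spaces, without the K\"ahler assumption and under a weaker bound on the kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ricci-flat asymptotically locally Euclidean spaces model the singularities that form in noncollapsed sequences of Einstein metrics \cite{BKN}. In dimension four they are also the simplest gravitational instantons. We allow them to have orbifold singularities.

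\begin{definition}
A connected Riemannian orbifold $(M^n,g)$ is an \emph{ALE space} of \emph{order} $\tau>0$ if the complement of a compact set has a chart onto $(\R^n\setminus B)/\Gamma$ in which
\[
\partial^k(g_{ij}-\delta_{ij})=O(|x|^{-\tau-k})\qquad\text{for all }k\ge0 .
\]
Here $B$ is a ball about the origin, and the \emph{group at infinity} $\Gamma$ is a finite subgroup of $SO(n)$ acting freely on $\Sph^{n-1}$.
\end{definition}

The first nonflat Ricci-flat example, with $n=4$ and $\Gamma=\Z_2$, was found by Eguchi and Hanson \cite{EH}. Kronheimer \cite{Kr} classified the hyperk\"ahler ALE 4-manifolds, and Bando, Kasue, and Nakajima \cite{BKN} conjectured that there are no other simply connected Ricci-flat ones. For smooth manifolds with $\Gamma=\Z_2$, uniqueness of the Eguchi--Hanson metric is known under a spin assumption \cite{Na}, on the manifold $T^*\Sph^2$ \cite{LV}, and in the presence of a 2-torus of isometries (\cite[Proposition A.24]{LS}, extended in \cite{ADN}).

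Law \cite{Law} replaced such assumptions by a condition on the Lichnerowicz Laplacian, which on a Ricci-flat space is the operator $\Delta_Lh=\Delta h+2\Rm(h)$ on symmetric 2-tensors. Our purpose is to give a short proof of his main result.

\begin{theorem}[Law]\label{thm:EH}
Up to isometry, Eguchi--Hanson space and the flat cone $\R^4/\Z_2$ are the only complete Ricci-flat ALE spaces of dimension 4 with $\Gamma=\Z_2$ and $\dim\ker_{L^2}(\Delta_L)\le3$.
\end{theorem}

Law also assumes that there are finitely many orbifold points; we will not need this. Our proof extends to higher dimensions. Throughout, $\Z_m$ is the group generated by the scalar $e^{2\pi i/m}$ acting on $\C^m=\R^{2m}$.

\begin{theorem}\label{thm:Calabi}
Suppose that $m\ge3$ and that $(M^{2m},g)$ is a complete Ricci-flat ALE space with $\Gamma=\Z_m$ and
\[
\dim\ker_{L^2}(\Delta_L)\le d_m:=\begin{cases}2m-2&\text{if }m\ne4,\\ 5&\text{if }m=4.\end{cases}
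\]
Then $(M,g)$ is isometric to Calabi space or to the flat cone $\R^{2m}/\Z_m$. If moreover $(M,g,J)$ is K\"ahler, then it is biholomorphically isometric to Calabi space or to a flat K\"ahler quotient $\C^m/\Z_m$.
\end{theorem}

This contains the second theorem of \cite{Law}, which assumes that $g$ is K\"ahler, that the singular set has codimension at least 4, and that the kernel has dimension at most $2m-3$ (at most $2$ if $m=4$).

We now explain where the simplification comes from. Law extends the six rotations of $\R^4/\Z_2$ to harmonic vector fields on $M$. Each gives an element of $\ker_{L^2}(\Delta_L)$, so there are at least $6-3=3$ independent Killing fields. These may act with cohomogeneity one or two. To handle the possibilities he uses a constant mean curvature foliation of the end, the classification of homogeneous metrics on $\mathbb{RP}^3$, the theorems of Lock--Viaclovsky and Kronheimer, and Birkhoff's theorem. We count the dilation together with the rotations. Unless $M$ is a cone, this gives $7-3=4$ Killing fields. Every subalgebra of $\so(4)$ of dimension at least 4 contains a copy of $\fu(2)$, so only one case remains, and none of those tools is needed.

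The ingredients have the following origins. The strategy of converting a bound on the kernel into symmetry is Law's, who traces it to Brendle \cite{Br}. Harmonic fields asymptotic to the dilation and to rotations were studied by Biquard and Hein \cite{BH}. Ozuch \cite{Oz} noted that both kinds give elements of the kernel, and the element coming from the dilation is known to be nonzero on nonflat spaces \cite{BH,DO}. The description of cohomogeneity one actions \cite{Mo} and the integration of the $U(m)$-invariant Einstein equation \cite{Ca,PP} are classical. We prove what we need of all of these. Our contribution is the joint count and the direct route from it to the conclusion. Apart from textbook material, the proof of Theorem \ref{thm:EH} quotes only the facts in \S\ref{subsec:conventions}.

\subsection{Outline of the paper}
In \S\ref{sec:prelim} we fix conventions and recall the model spaces. In \S\ref{sec:symmetry} we construct the Killing fields and show that unitary symmetry determines the metric. Theorem \ref{thm:EH} is deduced in \S\ref{sec:EH}, and Theorem \ref{thm:Calabi} in \S\ref{sec:Calabi}.

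\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\label{subsec:conventions}

We write $\Delta=\tr\nabla^2$, and we extend $|x|$ from the end of $M$ to a smooth positive function $r$. On a Ricci-flat space, every vector field $X$ satisfies the standard identities
\begin{equation}\label{eq:identities}
\Delta X=\operatorname{div}(\Lie_Xg)-\tfrac12\nabla\tr(\Lie_Xg),\qquad \Delta_L(\Lie_Xg)=\Lie_{\Delta X}\,g .
\end{equation}
In particular, Killing fields are harmonic. Also $\Delta_Lg=0$.

We use two basic facts about Riemannian orbifolds. A shortest path starting at a regular point meets the singular set at most at its other endpoint \cite{Bo}. A distance-preserving bijection between Riemannian orbifolds is a smooth isometry \cite{La}.

As in \cite{Law}, we start from the known decay of Ricci-flat ends. The proof of the next theorem takes place on the end, so orbifold points play no role in it (compare \cite[(1.1)]{BH}).

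\begin{theorem}[{\cite[Theorem 1.5]{BKN}}]\label{thm:decay}
A complete Ricci-flat ALE space of dimension $n\ge4$ has a chart of order $\tau\ge n-1$.
\end{theorem}

One can even take $\tau=n$ \cite{KS}, but we only use $\tau>n/2$.

\subsection{Berger metrics}\label{subsec:Berger}

Let $m\ge2$ and $L=\Sph^{2m-1}/\Z_m$. Write the round metric on $L$ as $\sigma^2+\gFS$, where $\sigma$ is dual to the Hopf field $x\mapsto ix$ and $\gFS$ is pulled back from $\CP^{m-1}$. The metrics $a^2\sigma^2+b^2\gFS$ with $a,b>0$ are the \emph{Berger metrics}. Under the isotropy group $U(m-1)$, a tangent space of $L$ is the sum of a trivial line and the irreducible module $\C^{m-1}$. Hence every $U(m)$-invariant metric on $L$ is a Berger metric. For $m\ge3$ the module $\C^{m-1}$ remains irreducible under $SU(m-1)$, so $SU(m)$-invariance suffices.

A Berger metric has Ricci eigenvalue $(2m-2)a^2/b^4$ along the Hopf fibers and $2m/b^2-2a^2/b^4$ orthogonally to them. For a metric $ds^2+g_s$ whose slices have shape operator $S$, the normal and tangential parts of the Ricci tensor are $-\tr S'-\tr S^2$ and $\Ric_{g_s}-S'-(\tr S)S$. If $g_s=a(s)^2\sigma^2+b(s)^2\gFS$, then $S$ has eigenvalues $a'/a$ and $b'/b$, and Ricci-flatness gives
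\begin{align}
\frac{a''}{a}+(2m-2)\frac{b''}{b}&=0,\label{eq:R1}\\
\frac{a''}{a}+(2m-2)\Big(\frac{a'b'}{ab}-\frac{a^2}{b^4}\Big)&=0,\label{eq:R2}\\
\frac{b''}{b}+\frac{a'b'}{ab}+(2m-3)\frac{(b')^2}{b^2}+\frac{2a^2}{b^4}-\frac{2m}{b^2}&=0.\label{eq:R3}
\end{align}

\subsection{Eguchi--Hanson and Calabi spaces}\label{subsec:models}

For $c\ge0$, let $M_c$ be the metric completion of $(c^{1/(2m)},\infty)\times L$ with the metric
\begin{equation}\label{eq:model}
\frac{d\rho^2}{V}+\rho^2V\sigma^2+\rho^2\gFS,\qquad V=1-\frac{c}{\rho^{2m}} .
\end{equation}
Then $M_0$ is the flat cone $\R^{2m}/\Z_m$. For $c>0$, the space $M_c$ is the smooth total space of $\mathcal O_{\CP^{m-1}}(-m)$ with Calabi's Ricci-flat K\"ahler metric \cite{Ca}. It is called \emph{Calabi space}, or \emph{Eguchi--Hanson space} when $m=2$. The parameter $c>0$ only fixes the scale, and we do not specify it.

\section{Global symmetry and rigidity principles}\label{sec:symmetry}

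In this section $(M^n,g)$ is a complete Ricci-flat ALE space with $n\ge4$ and group at infinity $\Gamma$. We fix a chart of order $\tau>n/2$.

\subsection{Counting Killing fields}

Let $\so(n)^\Gamma$ be the Lie algebra of skew-symmetric matrices commuting with $\Gamma$. Each $A\in\R I\oplus\so(n)^\Gamma$ defines a linear vector field $Ax$ on the end of $M$.

\begin{lemma}\label{lem:harmonic}
Let $A=\lambda I+A_0$ with $\lambda\in\R$ and $A_0\in\so(n)^\Gamma$. There is a unique vector field $X_A$ on $M$ such that $\Delta X_A=0$ and $X_A-Ax\to0$ at infinity. It depends linearly on $A$ and satisfies
\begin{equation}\label{eq:asymptotics}
|X_A-Ax|+r|\nabla(X_A-Ax)|=O(r^{1-n/2}).
\end{equation}
The tensor $h_A:=\Lie_{X_A}g-2\lambda g$ belongs to $\ker_{L^2}(\Delta_L)$.
\end{lemma}

\begin{proof}
If $\Delta W=0$, then $|W|^2$ is subharmonic. So a harmonic field that tends to zero vanishes, which gives uniqueness and linearity.

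Let $Y$ be a smooth vector field equal to $Ax$ near infinity. The tensor $\Lie_Yg-2\lambda g$ and the field $r\Delta Y$ vanish for the Euclidean metric. For $g$ they are therefore $O(r^{-\tau})$, and so lie in $L^2$. Compactly supported vector fields satisfy Hardy's inequality
\[
\int_M r^{-2}|W|^2\le C\int_M|\nabla W|^2 .
\]
(Apply the one-dimensional Hardy inequality to $|W|$ along the rays of the end, and the Poincar\'e inequality on a compact domain overlapping the end.) Hence $W\mapsto\int\langle\Delta Y,W\rangle$ is bounded for the norm $\|\nabla W\|_{L^2}$. The Riesz representation theorem and elliptic regularity give a smooth field $W$ with
\[
\Delta W=-\Delta Y,\qquad \nabla W\in L^2,\qquad W/r\in L^2 .
\]
Put $X_A=Y+W$. Interior estimates on balls $B$ of radius comparable to $r$ give
\[
|W|+r|\nabla W|\le Cr^{-n/2}\|W\|_{L^2(B)}+Cr^2\sup_B|\Delta Y|=O(r^{1-n/2}),
\]
which is \eqref{eq:asymptotics}. Finally, $h_A=(\Lie_Yg-2\lambda g)+\Lie_Wg$ lies in $L^2$, and $\Delta_Lh_A=0$ by \eqref{eq:identities}.
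\end{proof}

The fields $X_A$ grow at most linearly, so their flows are complete. Define
\[
\fk=\{A\in\so(n)^\Gamma: X_A\text{ is a Killing field}\}.
\]

\begin{proposition}\label{prop:count}
The space $\fk$ is a Lie algebra, and $[X_A,X_B]=-X_{[A,B]}$ for $A,B\in\fk$. If $(M,g)$ is not isometric to the cone $\R^n/\Gamma$, then
\[
\dim\fk\ \ge\ \dim\so(n)^\Gamma+1-\dim\ker_{L^2}(\Delta_L).
\]
\end{proposition}

\begin{proof}
For $A,B\in\fk$, the field $[X_A,X_B]$ is Killing, hence harmonic. By \eqref{eq:asymptotics} it equals $-[A,B]x+O(r^{1-n/2})$. The uniqueness in Lemma \ref{lem:harmonic} gives the first claim.

For the second, it suffices to show that the linear map
\[
\R I\oplus\so(n)^\Gamma\to\ker_{L^2}(\Delta_L),\qquad A\mapsto h_A,
\]
has kernel $\fk$ unless $M$ is the cone. Suppose that $h_A=0$ with $\lambda\ne0$. The flow of $X_A$ at time $1$ or $-1$ then multiplies all distances by $q=e^{-|\lambda|}<1$. By the contraction principle it has a fixed point $o$. Thus $(M,g,o)$ is isometric to $(M,q^{2j}g,o)$ for every $j\ge1$. These pointed spaces converge to $\R^n/\Gamma$ in the Gromov--Hausdorff sense, so $M$ is isometric to $\R^n/\Gamma$.
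\end{proof}

\subsection{The orbits of $SU(m)$}\label{subsec:orbits}

For the rest of this section, assume that
\[
n=2m,\qquad \Gamma=\Z_m,\qquad \su(m)\subset\fk .
\]
Since $G=SU(m)$ is simply connected, the complete Killing fields $X_A$, $A\in\su(m)$, integrate to an isometric action of $G$ on $M$. Choose a basis $\{A_j\}$ of $\su(m)$ that is orthonormal for an invariant inner product. Then $\phi=\sum_j|X_{A_j}|^2$ is a $G$-invariant function.

\begin{lemma}\label{lem:orbits}
The following hold for all sufficiently large $R$.
\begin{enumerate}[label=(\alph*)]
\item The level set $\Sigma=\{\phi=R\}$ is a single orbit and is diffeomorphic to $L$.
\item Let $s$ be the distance from $\Sigma$, taken negative on $\{\phi<R\}$, and let $s_0=\min s$. Then $Z=\{s=s_0\}$ is a single orbit, and $s-s_0$ is the distance from $Z$.
\item The normal exponential map of $\Sigma$ is an equivariant diffeomorphism from $(s_0,\infty)\times\Sigma$ onto $M\setminus Z$. It puts $g$ in the form $ds^2+g_s$.
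\end{enumerate}
\end{lemma}

\begin{proof}
As $G$ is transitive on the unit sphere, $\sum_j|A_jx|^2=\kappa|x|^2$ for some $\kappa>0$. By \eqref{eq:asymptotics}, $\phi\sim\kappa r^2$ and $\partial_r\phi\sim2\kappa r$. So for large $R$ the set $\Sigma$ is a radial graph over $L$, and it bounds the compact region $\{\phi\le R\}$. The fields $X_{A_j}$ are tangent to $\Sigma$. They span its tangent spaces, because the fields $A_jx$ span those of the sphere. This proves (a).

Let $\nu$ be the outward unit normal of $\Sigma$, and put $\gamma_p(t)=\exp_p(t\nu)$ for $p\in\Sigma$. Every $q\in M$ is joined to $\Sigma$ by a shortest geodesic, so $q=\gamma_p(s(q))$ for some $p$. The group $G$ permutes the $\gamma_p$ transitively. Taking $s(q)=s_0$, and then $s(q)$ arbitrarily large, we find that
\[
s(\gamma_p(t))=t\qquad\text{for all }p\in\Sigma\text{ and }t\ge s_0 .
\]
Hence every level set of $s$ is an orbit, and (b) follows since $s$ is 1-Lipschitz. For $s_0<t\ne0$, the point $\gamma_p(t)$ is interior to a shortest geodesic from $\Sigma$. It is therefore a regular point of $M$ and is not a cut point of $\Sigma$. This proves (c).
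\end{proof}

\subsection{Integrating the Einstein equation}

\begin{proposition}\label{prop:rigidity}
Suppose that $\Sigma$ can be $G$-equivariantly identified with $L$ so that every $g_s$ is a Berger metric. Then $(M,g)$ is isometric to $M_c$ for some $c\ge0$.
\end{proposition}

\begin{proof}
Write $g_s=a(s)^2\sigma^2+b(s)^2\gFS$. Fix a unit vector $x_0\in\C^m$, and let $\gamma$ be the normal geodesic through its image in $L=\Sigma$. For $A\in\su(m)$,
\begin{equation}\label{eq:lengths}
|X_A(\gamma(s))|^2=a(s)^2\,\sigma(Ax_0)^2+b(s)^2\,\gFS(Ax_0,Ax_0).
\end{equation}
Thus $a$ and $b$ are the lengths along $\gamma$ of two of the fields $X_A$. These fields have bounded covariant derivative by \eqref{eq:asymptotics}, so $a'$ and $b'$ are bounded. In particular, $a$ and $b$ extend continuously to $s_0$ and are $O(s)$ at infinity. Since $M$ has Euclidean volume growth, $ab^{2m-2}$ is at least a positive constant times $s^{2m-1}$ along some sequence $s_j\to\infty$. It follows that $a(s_j)\to\infty$ and $b(s_j)\to\infty$.

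\emph{The metric on $M\setminus Z$.} Subtracting \eqref{eq:R2} from \eqref{eq:R1} gives $(b'/a)'=-a/b^3$. Hence
\[
(b'/a)^2-b^{-2}
\]
is constant, and evaluating along $s_j$ shows that the constant is zero. So $b'=\pm a/b$, and the sign is positive because $b$ is unbounded. Use $\rho=b$ as a coordinate, and put $V=(b')^2$. Then
\[
a^2=\rho^2V,\qquad b''=\tfrac12V_\rho,\qquad \frac{a'b'}{ab}=\frac{V}{\rho^2}+\frac{V_\rho}{2\rho},
\]
and \eqref{eq:R3} becomes $\rho V_\rho=2m(1-V)$. Therefore $V=1-c\rho^{-2m}$ for some $c\in\R$. In other words, $M\setminus Z$ is $(\rho_0,\infty)\times L$ with the metric \eqref{eq:model}, where $\rho_0=b(s_0)\ge0$.

\emph{The orbit $Z$.} We claim that $c=\rho_0^{2m}$. If $\rho_0=0$, this holds because $a^2=\rho^2-c\rho^{2-2m}$ is bounded near $s_0$. If $\rho_0>0$, then $V(\rho_0)\ge0$, and we must exclude $V(\rho_0)>0$. In that case $a(s_0)$ and $b(s_0)$ are positive, so the orbit $Z$ has dimension $2m-1$ by \eqref{eq:lengths}. In a uniformizing chart centered at a point of $Z$, it lifts to a smooth hypersurface, and $s-s_0$ lifts to the distance from this hypersurface on both sides. The mean curvature of the level sets of $s$ is
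\[
\big(\log(ab^{2m-2})\big)'=\frac{\sqrt V}{2}\,\frac{d}{d\rho}\log\big(\rho^{2m-2}(\rho^{2m}-c)\big),
\]
which has a positive limit as $\rho\to\rho_0$. So the hypersurface has positive mean curvature with respect to both of its unit normals. This is absurd, and the claim follows.

Consequently $c\ge0$ and $a(s_0)=0$. By \eqref{eq:lengths}, $Z$ has codimension at least 2. Thus $M\setminus Z$ is dense, and a curve with endpoints in $M\setminus Z$ can be moved off $Z$ at arbitrarily small cost in length. So $M$ is the metric completion of $(M\setminus Z,g)$, which is $M_c$.
\end{proof}

\section{The characterization of Eguchi--Hanson space}\label{sec:EH}

\begin{proof}[Proof of Theorem \ref{thm:EH}]
Suppose that $(M,g)$ satisfies the hypotheses and is not the flat cone. Since $\Gamma=\{\pm I\}$ commutes with all of $\so(4)$, Proposition \ref{prop:count} gives
\[
\dim\fk\ge6+1-3=4 .
\]
Write $\so(4)=\fs_+\oplus\fs_-$ with $\fs_\pm\cong\su(2)$. For dimension reasons, $\fk$ meets both summands nontrivially, and its projection to one of them, say $\fs_-$, has dimension at least 2. This projection is onto, as $\su(2)$ has no 2-dimensional subalgebra. Then $\fk\cap\fs_-$ is a nonzero ideal of $\fs_-$, so $\fs_-\subset\fk$. Choose $J\in\fk\cap\fs_+$ with $J^2=-I$, and use it to identify $\R^4$ with $\C^2$. Then $\fs_-=\su(2)$, and we are in the setting of \S\ref{subsec:orbits} with $m=2$.

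By Lemma \ref{lem:orbits}(a), $\Sigma=SU(2)/H$ for a finite subgroup $H\cong\pi_1(\Sigma)=\Z_2$. Thus $H=\{\pm I\}$, and the $g_s$ are left-invariant metrics on $SU(2)/\{\pm I\}$.

The Killing field $X_J$ commutes with the action of $SU(2)$ by Proposition \ref{prop:count}. Its flow therefore preserves $\phi$, $\Sigma$ and $\nu$, and hence every $g_s$. For large $R$, the restriction of $X_J$ to $\Sigma$ is nonzero by \eqref{eq:asymptotics}. It is left-invariant, so it generates right translation by a circle subgroup. After a change of base point in $\Sigma$, this is the diagonal circle. Under the identification $SU(2)\cong\Sph^3$, $k\mapsto ke_1$, right translation by the diagonal circle is the Hopf action. So each $g_s$ is a $U(2)$-invariant metric on $L$, that is, a Berger metric. By Proposition \ref{prop:rigidity}, $(M,g)$ is Eguchi--Hanson space.
\end{proof}

\section{The characterization of Calabi space}\label{sec:Calabi}

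For $m\ge3$ we quote two further classical facts. The first is that Calabi space has holonomy $SU(m)$ \cite[\S8.2]{Jo}. The second replaces the discussion of $\so(4)$ above.

\begin{theorem}[see \cite{Ma}]\label{thm:subalgebras}
A proper subalgebra of $\su(m)$ has codimension at least $2m-2$ if $m\ne4$, and at least $5$ if $m=4$.
\end{theorem}

This is usually stated for closed subgroups. The two forms are equivalent, since a dense connected Lie subgroup is normal and $\su(m)$ is simple.

\begin{proof}[Proof of Theorem \ref{thm:Calabi}]
Suppose first that $(M,g)$ is not the flat cone. A matrix commutes with $e^{2\pi i/m}$ exactly when it commutes with $i$, so $\so(2m)^\Gamma=\fu(m)$. By Proposition \ref{prop:count}, $\fk$ has codimension less than $d_m$ in $\fu(m)$. The same is then true of $\fk\cap\su(m)$ in $\su(m)$, so $\su(m)\subset\fk$ by Theorem \ref{thm:subalgebras}. Thus Lemma \ref{lem:orbits} applies.

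Let $p\in\Sigma$ have coordinate $x$ and isotropy group $H$, with Lie algebra $\fh$. On $\su(m)$, the linear maps $A\mapsto X_A(p)/|x|$ and $A\mapsto Ax/|x|$ both have rank $2m-1$, and their difference tends to zero as $R\to\infty$. So for large $R$, the kernel $\fh$ of the first is as close as we like to a conjugate of $\su(m-1)$.

Consider the Hermitian matrix $-\sum_jB_j^2$, where $\{B_j\}$ is an orthonormal basis of $\fh$. It commutes with $\fh$. The corresponding matrix for $\su(m-1)$ is zero on a complex line and positive on its orthogonal complement. Hence our matrix has a simple eigenvalue, and $\fh$ preserves a complex line. After conjugation, $\fh$ is a subalgebra of codimension one in $\fs(\fu(1)\oplus\fu(m-1))$. It acts skew-symmetrically, hence trivially, on its one-dimensional orthogonal complement there. So it contains the derived algebra $\su(m-1)$, and must equal it.

The identity component of $H$ is therefore $SU(m-1)$. The quotient $H/SU(m-1)\cong\pi_1(\Sigma)$ has order $m$. It lies in $N/SU(m-1)\cong U(1)$, where $N$ is the normalizer of $SU(m-1)$, and this circle acts on $SU(m)/SU(m-1)=\Sph^{2m-1}$ by scalars. Hence $\Sigma$ is equivariantly diffeomorphic to $L$. By \S\ref{subsec:Berger}, the $SU(m)$-invariant metrics $g_s$ are Berger metrics. Proposition \ref{prop:rigidity} shows that $(M,g)$ is Calabi space.

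Finally, suppose that $(M,g,J)$ is K\"ahler. On Calabi space, $J$ commutes with the holonomy group $SU(m)$. As $m\ge3$, it is the standard complex structure or its negative, and complex conjugation is an isometry exchanging the two. On the flat cone, $J$ lifts to a constant orthogonal complex structure on $\R^{2m}$ commuting with $\Z_m$. Then $(M,g,J)$ is the quotient of $\C^m$ by a unitary action of $\Z_m$, which is the scalar action if $J$ is asymptotic to the standard structure.
\end{proof}

\end{document}
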